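# A maximum principle proof of Ricci flow smoothing under small curvature concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chen and Lee proved that a Ricci lower bound, a local entropy bound and a small local $L^{n/2}$ norm of curvature force $|\mathrm{Rm}|\le C\varepsilon/t$ along the Ricci flow. We give a short proof of their full theorem. We dominate $|\mathrm{Rm}|$ by an explicit barrier, built from a weighted scalar curvature whose weight solves the heat equation. For $n\ge3$ this needs no Moser iteration, no continuity or compactness argument, and no Sobolev inequality at positive times. We also cover $n=2$.

## 1. Introduction

Throughout, $M^n$ is connected and $n\ge2$. A *flow* is a smooth complete Ricci flow on $M\times[0,T]$ with bounded curvature. A *test function* is a compactly supported Lipschitz function. We write $B_t$, $d_t$, $d\mu_t$ for the balls, distance and measure of $g(t)$, and $|E|$ for the volume of a set $E$. Put
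$$\mathcal F(w)=\int\big(4|\nabla w|^2+Rw^2\big).$$
The entropy bound $\nu(\Omega,g,\tau)\ge-A$ means that
$$\int w^2\log w^2\le s\,\mathcal F(w)-\tfrac n2\log(4\pi s)-n+A \tag{1}$$
for all $0<s\le\tau$ and all test functions $w$ in $\Omega$ with $\|w\|_2=1$.

**Theorem 1** (Chan–Chen–Lee [CCL, Theorem 1.2]). *For $A,\lambda>0$ there are positive constants $\sigma(n,A)$, $C_0(n,A,\lambda)$ and $\hat T(n,A,\lambda)$ with the following property. Let $g(t)$ be a flow such that, for some $\varepsilon<\sigma$ and all $p\in M$,*

- (a) $\mathrm{Ric}(g(0))\ge-\lambda$,
- (b) $\nu(B_0(p,5),g(0),1)\ge-A$,
- (c) $\|\mathrm{Rm}(g(0))\|_{L^{n/2}(B_0(p,2))}\le\varepsilon$.

*Then for all $x\in M$ and $0<t\le\min\{T,\hat T\}$,*
$$|\mathrm{Rm}|(x,t)\le\frac{C_0\varepsilon}{t},\qquad \mathrm{inj}_{g(t)}(x)\ge\frac{\sqrt t}{C_0},\qquad \|\mathrm{Rm}(g(t))\|_{L^{n/2}(B_t(x,1))}\le C_0\varepsilon .$$
*In particular, the flow extends to time $\hat T$.*

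### Previous proofs

The proof in [CCL], which needs $n\ge3$, runs through a cycle of three estimates.

1. A bound on $t|\mathrm{Rm}|$ gives local Sobolev inequalities at time $t$. This uses Wang's almost monotonicity of local entropy [W] and the Davies–Ye semigroup argument.
2. These inequalities propagate the local $L^{n/2}$ bound. This uses an energy estimate, distance distortion in both directions, and a covering by evolving balls.
3. The $L^{n/2}$ bound controls $t|\mathrm{Rm}|$, by Moser iteration.

Two nested continuity arguments close the cycle.

Chan–Huang–Lee [CHL], Martens [M1, M2] and Lee–Lee [LL] weakened the hypotheses, allowing unbounded curvature and removing curvature lower bounds. Their a priori estimates follow the same general scheme; see the overview in [CM2]. Chen [Ch] and Chau–Martens [CM1] avoid localization, but they assume a global Sobolev inequality and a small *global* $L^{n/2}$ norm, so their results do not contain Theorem 1. They too propagate a Sobolev inequality and then iterate.

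### What is new

We replace the cycle by one comparison argument. It proves the following statement, which to my knowledge is new. It assumes no Ricci lower bound, entropy bound or noncollapsing.

**Theorem 2.** *There is $\delta_n>0$ with the following property. Let $g(t)$ be a flow with $T\le1$, and let $0<\delta\le\delta_n$. Suppose that at $t=0$, for all test functions $w$,*
$$\int|\mathrm{Rm}|\,w^2\le\delta\int\big(|\nabla w|^2+w^2\big). \tag{2}$$
*Then for every $t\in(0,T]$ we have $|\mathrm{Rm}|\le100n\,\delta/t$, and (2) holds at time $t$ with $10\delta$ in place of $\delta$.*

For $n\ge3$, hypotheses (a)–(c) imply (2) by an argument on the initial manifold alone. So the pointwise bound comes first. The injectivity radius bound then follows from Perelman's usual noncollapsing argument, and the $L^{n/2}$ bound from a linear Gronwall inequality. The proof also gives the explicit time $\hat T=1/(2\max\{1,n\lambda\})$.

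Several ingredients are known. Identity (5) below is the forward counterpart of Perelman's formula for $\mathcal F$ [P], and appears in work of Streets [St]. Taking its trace follows Li and Yau [LY]. The partition of unity in Step 1 is the IMS localization from the theory of Schrödinger operators, and the truncation in Step 2 is from [BCLS]. The new idea is to turn (5) into a barrier for the full curvature tensor.

## 2. Background

The letter $C$ denotes constants depending only on $n$, and $C_A$ denotes constants depending only on $n$ and $A$. Both may change from line to line.

Let $\Box=\partial_t-\Delta$. Fix $c=c(n)\ge1$ such that
$$|R|,\ |\mathrm{Ric}|\le c|\mathrm{Rm}|,\qquad \Box|\mathrm{Rm}|^2\le-2|\nabla \mathrm{Rm}|^2+2c|\mathrm{Rm}|^3 .$$
For $\beta>0$, the smooth function $u_\beta=(|\mathrm{Rm}|^2+\beta^2)^{1/2}$ satisfies $|\nabla u_\beta|\le|\nabla\mathrm{Rm}|$. Hence
$$\Box u_\beta\le c\,|\mathrm{Rm}|\,u_\beta\le c\,u_\beta^2. \tag{3}$$
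If $\Box f=0$, we have the standard identities
$$\Box R=2|\mathrm{Ric}|^2,\qquad \Box\Delta f=2\langle \mathrm{Ric},\nabla^2f\rangle,\qquad \Box|\nabla f|^2=-2|\nabla^2f|^2. \tag{4}$$

Besides Bishop–Gromov comparison, we quote three classical geometric results.

- **Shi** [Sh]. A complete metric with $|\mathrm{Rm}|\le K$ can be flowed for time $1/(CK)$. A flow with $|\mathrm{Rm}|\le K$ satisfies $|\nabla^j\mathrm{Rm}|\le C(n,j)Kt^{-j/2}$ for $0<t\le1/K$.
- **Perelman** [P, §3]. Along a flow, $\nu(M,g(t),\tau)\ge\nu(M,g(0),\tau+t)$. For noncompact $M$ see [CTY, Theorem 7.1] or [CM1, Lemma 3.2].
- **Cheeger–Gromov–Taylor** [CGT]. If a complete metric has $|\mathrm{Rm}|\le r^{-2}$ and $|B(x,r)|\ge\kappa r^n$, then $\mathrm{inj}(x)\ge r/C(n,\kappa)$.

For $n\ge3$, the last two are used only for the injectivity radius.

The following standard facts let us argue as on a closed manifold. They are justified in the appendix. Call a function *tame* if it grows at most polynomially in the $g(0)$-distance from a point, uniformly in $t$. The unspecified bounds here may depend on the flow; they never enter our estimates.

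**Lemma 3.** *The following hold along any flow.*

- (i) *For each $x\in M$ there is a smooth function $\rho_0\ge d_0(x,\cdot)$ with $\rho_0(x)\le1$ and $|\nabla\rho_0|_{g(0)}\le C$, whose $g(t)$-gradient and Hessian are bounded on $M\times[0,T]$.*
- (ii) *(Maximum principle.) Let $z$ be smooth and tame, with $z\le0$ at $t=0$. If $\Box z\le Kz$ wherever $z>0$, for some constant $K$, then $z\le0$.*
- (iii) *If $f_0$ is smooth and $\nabla f_0,\Delta f_0$ are bounded, then $\Box f=0$, $f(0)=f_0$ has a smooth solution with $f,|\nabla f|,\Delta f$ tame.*
- (iv) *At $t=0$, let $V$ be smooth and bounded, with $\int(|\nabla w|^2+Vw^2)\ge0$ for all test functions $w$. Then there is a smooth $\psi>0$ with $\Delta\psi\le V\psi$ such that $\nabla\log\psi$ and $\Delta\log\psi$ are bounded.*

## 3. The barrier: proof of Theorem 2

Put $m=100n$, $\delta_n=1/(2cm)$ and $u=u_\delta$.

**A supersolution.** Since $u\le|\mathrm{Rm}|+\delta$, hypothesis (2) lets us apply Lemma 3(iv) with $V=2-u(\cdot,0)/\delta$. Let $f$ be the solution of $\Box f=0$, $f(0)=-2\log\psi$ given by Lemma 3(iii). Set
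$$S=R+2\Delta f-|\nabla f|^2+8+t .$$
At $t=0$,
$$S=R-\frac{4\Delta\psi}{\psi}+8\ \ge\ R+\frac{4u}{\delta}\ \ge\ \frac u\delta .$$
By (4),
$$\Box S=2|\mathrm{Ric}+\nabla^2f|^2+1\ \ge\ \tfrac2n(R+\Delta f)^2+1. \tag{5}$$
So $S\ge0$ by the maximum principle. From its definition, $S\le2(R+\Delta f)+9+cu$. Cauchy–Schwarz therefore gives
$$S^2\le(2n+81+1)\Big(\tfrac2n(R+\Delta f)^2+1+c^2u^2\Big)\le\frac m2\big(\Box S+c^2u^2\big). \tag{6}$$

**Making it decay.** Define
$$\Psi=\frac{S}{1+tS/m},\qquad\text{so that}\qquad 0\le\Psi\le\min\Big\{S,\frac mt\Big\}.$$
As $\Psi$ is concave in $S$, the chain rule and (6) give
$$\Box\Psi\ \ge\ \frac{\Box S-S^2/m}{(1+tS/m)^2}\ \ge\ \frac{\Psi^2}{m}-c^2u^2 .$$

**Comparison.** The tame function $z=u-\delta\Psi$ is nonpositive at $t=0$. By (3) and $2cm\delta\le1$,
$$\Box z\le(c+c^2\delta)u^2-\frac{(\delta\Psi)^2}{m\delta}\le2c\big(u^2-(\delta\Psi)^2\big).$$
Where $z>0$, the right side is at most $4c(\sup u)\,z$. Hence $z\le0$, and so
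$$|\mathrm{Rm}|\le\delta\Psi\le\min\Big\{\delta S,\ \frac{m\delta}{t}\Big\}.$$
This proves the pointwise bound.

For a test function $w$, integration by parts gives
$$\int(2\Delta f-|\nabla f|^2)w^2=\int\big(4|\nabla w|^2-|2\nabla w+w\nabla f|^2\big).$$
Therefore, at time $t$,
$$\int|\mathrm{Rm}|w^2\le\delta\int Sw^2\le\delta\int\big(4|\nabla w|^2+9w^2+c|\mathrm{Rm}|w^2\big).$$
Since $c\delta\le1/10$, absorbing the last term gives (2) with $10\delta$. ∎

## 4. Proof of Theorem 1 for $n\ge3$

We may assume $\varepsilon>0$. Let $\ell=\max\{1,n\lambda\}$ and replace $g(t)$ by $\ell g(t/\ell)$. Since $\ell\ge1$, hypotheses (b) and (c) persist. Now $\mathrm{Ric}(g(0))\ge-1/n$, so $R\ge-1$ at all times by (4) and the maximum principle.

Restrict the rescaled flow to $t\le1/2$. We shall prove that, for $\varepsilon<\sigma(n,A)$ and all $r>0$,
$$|\mathrm{Rm}|\le\frac{C_A\varepsilon}{t},\qquad \mathrm{inj}_{g(t)}\ge\frac{\sqrt t}{C_A},\qquad \|\mathrm{Rm}\|_{L^{n/2}(B_t(x,r))}\le Ce^{Cr}\varepsilon. \tag{7}$$
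Taking $r=\sqrt\ell$ and scaling back gives the estimates of Theorem 1, with $\hat T=1/(2\ell)$. The first estimate applies to every extension of the flow within $[0,\hat T]$. So finitely many applications of Shi's existence theorem extend the flow to $\hat T$.

### Step 1. From balls to the whole initial manifold

This step works for all $n\ge2$. In $(M,g(0))$, let $\{p_i\}$ be a maximal $1$-separated set, and put $B_i=B_0(p_i,2)$. If $d_0(x,p_i)\le r$, then
$$B_0(p_i,\tfrac12)\subset B_0(x,r+1)\subset B_0(p_i,2r+1).$$
The balls on the left are disjoint, so Bishop–Gromov gives
$$\#\{i:d_0(x,p_i)\le r\}\le Ce^{2r},\qquad |B_i|\le C. \tag{8}$$
In particular, each point lies in at most $N=N(n)$ of the $B_i$.

Let $\zeta_i=(\frac32-d_0(p_i,\cdot))_+$ and $\chi_i=\zeta_i/(\sum_j\zeta_j^2)^{1/2}$. The denominator is at least $\frac12$. So $\chi_i$ is a test function in $B_i$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le4N$. Consequently
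$$\sum_i\mathcal F(\chi_iw)=\mathcal F(w)+4\int w^2\sum_i|\nabla\chi_i|^2\le\mathcal F(w)+16N\|w\|_2^2. \tag{9}$$

Let $\|w\|_2=1$ and $a_i=\|\chi_iw\|_2^2$, so that $\sum a_i=1$. For each $a_i>0$, apply (1) to $\chi_iw/\sqrt{a_i}$, multiply by $a_i$, and sum. The left side becomes
$$\int w^2\log w^2+\int w^2\sum_i\chi_i^2\log\chi_i^2-\sum_ia_i\log a_i\ \ge\ \int w^2\log w^2-\log N.$$
Using (9) on the right side, we obtain
$$\nu(M,g(0),1)\ge-A',\qquad A'=A+16N+\log N. \tag{10}$$

We record one consequence of such a bound. Let $g$ be any metric with $R\ge-1$ and $\nu(M,g,\frac12)\ge-A'$. Put $Q(w)=\mathcal F(w)+2\|w\|_2^2$, so that $Q(w)\ge\|w\|_2^2$. For $\|w\|_2=1$, Jensen's inequality and (1) with $s=1/(2Q(w))$ give
$$-\log|\{w\ne0\}|\le\int w^2\log w^2\le\tfrac n2\log Q(w)+A'.$$
Thus every test function satisfies the Faber–Krahn inequality
$$\|w\|_2^2\le C_A\,|\{w\neq0\}|^{2/n}\,Q(w). \tag{11}$$

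### Step 2. The curvature bound

We work at $t=0$. Let $q=2n/(n-2)$, let $w\ge0$ be a test function, and put $I=\int w^q$. For $k\in\mathbb Z$ let $w_k=\min\{(w-2^k)_+,2^k\}$. We have $\sum|\nabla w_k|^2=|\nabla w|^2$ almost everywhere, $\sum w_k^2\le w^2$, and $R+2>0$. Hence $\sum Q(w_k)\le Q(w)$.

By (11) and Chebyshev's inequality,
$$4^k|\{w>2^{k+1}\}|\le\|w_k\|_2^2\le C_A(2^{-kq}I)^{2/n}Q(w_k).$$
Since $2+2q/n=q$, summing over $k$ gives
$$I\le4^q\sum_k2^{kq}|\{w>2^{k+1}\}|\le C_AI^{2/n}Q(w).$$
So $\|w\|_q^2\le C_AQ(w)$. Passing to $|w|$ removes the sign condition.

Now Hölder's inequality, (c) and (9) give
$$\int|\mathrm{Rm}|w^2=\sum_i\int|\mathrm{Rm}|(\chi_iw)^2\le\varepsilon\sum_i\|\chi_iw\|_q^2\le C_A\varepsilon\,Q(w).$$
For $\varepsilon<\sigma(n,A)$, the term $\int Rw^2\le c\int|\mathrm{Rm}|w^2$ in $Q(w)$ is absorbed on the left. Thus (2) holds with $\delta=C_A\varepsilon$, and $\delta\le\delta_n$ after decreasing $\sigma$.

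Theorem 2 gives the first estimate in (7). In particular,
$$t\,|\mathrm{Rm}|\le1. \tag{12}$$

### Step 3. The injectivity radius

By (10) and Perelman's monotonicity, $\nu(M,g(t),\frac12)\ge-A'$. So (11) holds at time $t$.

Let $r=\sqrt t$, $B=B_t(x,r)$ and $w=(r-d_t(x,\cdot))_+$. By (12) and Bishop–Gromov,
$$Q(w)\le C|B|,\qquad \|w\|_2^2\ge\tfrac14r^2|B_t(x,r/2)|\ge r^2|B|/C .$$
Inserting these into (11) yields
$$|B_t(x,\sqrt t)|\ge t^{n/2}/C_A. \tag{13}$$
The Cheeger–Gromov–Taylor theorem gives the second estimate in (7).

### Step 4. The $L^{n/2}$ bound

Let $v=u_\varepsilon^{n/4}$. By (3) and $4(n-2)/n\ge1$,
$$\Box v^2\le\tfrac{nc}2|\mathrm{Rm}|v^2-|\nabla v|^2.$$
For smooth $\phi$ with compact support, the second conclusion of Theorem 2, applied to $w=\phi v$, gives
$$\tfrac{nc}{2}\int|\mathrm{Rm}|\phi^2v^2\le10nc\,\delta\int\big(\phi^2|\nabla v|^2+|\nabla\phi|^2v^2+\phi^2v^2\big).$$
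Since $10nc\,\delta\le1$ and $R\ge-1$, we obtain
$$\int\phi^2(\Box-R)v^2\le\int\big(|\nabla\phi|^2+2\phi^2\big)v^2. \tag{14}$$

To construct a weight, fix $x$ and let $\rho$ solve $\Box\rho=0$, $\rho(0)=\rho_0$, as in Lemma 3(i) and (iii). By (4) and (12),
$$\Box\big(t(\Delta\rho)^2\big)\le(\Delta\rho)^2+4t\,\Delta\rho\,\langle\mathrm{Ric},\nabla^2\rho\rangle\le C_1|\nabla^2\rho|^2$$
with $C_1=C_1(n)$. So $t(\Delta\rho)^2+C_1|\nabla\rho|^2$ is a tame subsolution of the heat equation, and is bounded by its initial supremum. Thus
$$|\nabla\rho|\le C,\qquad|\partial_t\rho|=|\Delta\rho|\le Ct^{-1/2},\qquad|\rho-\rho_0|\le C. \tag{15}$$

Let $E(t)=\int e^{-4\rho}v^2\,d\mu_t$. By (8), every $F\ge0$ satisfies
$$\int e^{-4d_0(x,\cdot)}F\,d\mu_0\le C\sup_i\int_{B_i}F\,d\mu_0 .$$
Taking $F=v^2(\cdot,0)$ and using (c) gives $E(0)\le C\varepsilon^{n/2}$. Taking $F=1$ shows that $E$ is bounded, since $v$ is bounded, $\rho\ge d_0(x,\cdot)-C$, and $d\mu_t\le e^td\mu_0$.

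Fix a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $k\ge1$ put $\phi=\theta(\rho/k)e^{-2\rho}$, which is supported in a compact set independent of $t$. By (14) and (15),
$$\frac d{dt}\int\phi^2v^2=\int v^2(\partial_t+\Delta)\phi^2+\int\phi^2(\Box-R)v^2\le Ct^{-1/2}E(t).$$
Integrating and letting $k\to\infty$ gives
$$E(t)\le E(0)+C\int_0^ts^{-1/2}E(s)\,ds.$$
By Gronwall's inequality, $E(t)\le C\varepsilon^{n/2}$. Finally, (15) and $\rho_0(x)\le1$ give $\rho\le C(1+r)$ on $B_t(x,r)$. This proves the third estimate in (7). ∎

## 5. The case $n=2$

Normalize as in Section 4; Step 1 is unchanged. Now $|\mathrm{Rm}|=|R|$ and $\Box R=R^2$. The function $v^2=u_\varepsilon=(R^2+\varepsilon^2)^{1/2}$ is convex in $R$, so
$$(\Box-R)u_\varepsilon\le\frac{R^3}{u_\varepsilon}-Ru_\varepsilon=-\frac{R\varepsilon^2}{u_\varepsilon}\le u_\varepsilon .$$
Thus (14) holds automatically, and Steps 3 and 4 apply on any interval $[0,\tau]$ on which (12) holds. It remains to bound
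$$a(\tau)=\sup_{M\times[0,\tau]}t|R|.$$
By Shi's estimates, $\partial_t(tR)=R+t\Delta R+tR^2$ is bounded. Hence $a$ is continuous, and $a(0)=0$.

Suppose $0<a=a(\tau)\le1$. Choose $(x,t)$ with $t\le\tau$ and $t|R|(x,t)\ge a/2$. Shi's estimate on $[t/2,t]$, with $K=2a/t$, gives $|\nabla R|\le Cat^{-3/2}$ at time $t$. So $|R|\ge a/(4t)$ on $B_t(x,\sqrt t/C)$. This ball has area at least $t/C_A$, by (13) and Bishop–Gromov. The $L^1$ bound from Step 4 then gives $a\le C_A\varepsilon$.

If $C_A\sigma<1$, the continuous function $a$ can never reach $1$. Hence $a\le C_A\varepsilon$ throughout, and (7) follows. ∎

## Appendix. Proof of Lemma 3

If $M$ is closed, smooth the function $d_0(x,\cdot)+\frac12$ for (i), and take a positive first eigenfunction of $-\Delta+V$ for (iv). Parts (ii) and (iii) are then classical. So assume $M$ is noncompact. Below, $L$ denotes large constants that may depend on the flow and the data.

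**(i)** On a complete manifold with $|\mathrm{Rm}|\le1$ there is a smooth $h\ge d(x,\cdot)$ with $h(x),|\nabla h|,|\nabla^2h|\le C$ [T]. Apply this to $L^2g(0)$ and put $\rho_0=h/L$. The metrics $g(t)$ are uniformly equivalent. Their connections differ by a bounded tensor, since $|\nabla\mathrm{Ric}|\le Lt^{-1/2}$ is integrable in time. This gives the bounds for all $t$.

**(ii)** For $\alpha>0$, the function $b=\alpha e^{Lt+\rho_0}$ satisfies $\Box b>Kb$ when $L$ is large, independently of $\alpha$. It exceeds $z$ at $t=0$ and outside a compact set. At a first contact point we would have $0\le\Box(z-b)<K(z-b)=0$. So $z<b$, and we let $\alpha\to0$.

**(iii)** Solve the heat equation on a smooth exhaustion, with zero boundary values and with cutoffs of $f_0$ as initial data. The solutions are bounded in absolute value by the supersolution $L(1+\rho_0+Lt)$. By local Schauder estimates, a subsequence converges smoothly, up to $t=0$, to a solution $f$ of linear growth.

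Let $\eta=\theta(\rho_0/k)$, with $\theta$ as in Step 4. By (4) and Cauchy–Schwarz, with $L$ independent of $k\ge1$,
$$\Box\big(\eta^4(\Delta f)^2\big)\le L\eta^2|\nabla^2f|^2,\qquad \Box\big(\eta^2|\nabla f|^2\big)\le-\eta^2|\nabla^2f|^2+L|\nabla f|^2 .$$
Also $\Box f^2=-2|\nabla f|^2$. So $\eta^4(\Delta f)^2+L\eta^2|\nabla f|^2+L^2f^2$ is a subsolution. By the maximum principle on the compact set $\{\rho_0\le2k\}$, it is $O(k^2)$ there. Hence $|\nabla f|$ and $\Delta f$ grow at most linearly.

**(iv)** By [FS, Theorem 1], nonnegativity of $-\Delta+V$ on a complete noncompact manifold gives a smooth $\psi>0$ with $\Delta\psi=V\psi$. Pull this equation back by $\exp_y$ to a ball whose radius depends only on $n$ and the curvature bound. The pulled-back metric has harmonic coordinates of uniform size with uniform $C^{1,1/2}$ bounds [JK]. The interior gradient estimate and the Harnack inequality [GT, Theorems 8.32 and 8.20] give $|\nabla\psi|(y)\le L\psi(y)$, with $L$ independent of $y$. Then $\Delta\log\psi=V-|\nabla\log\psi|^2$ is bounded as well. ∎
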